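\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cen}{Z}

\newcommand{\Qpur}{\mathbb{Q}_p^{\rm ur}}
\newcommand{\Proj}{\mathbb{P}^1}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} \textsl{#2}\par\smallskip\noindent\ignorespaces}

\begin{document}
\title{Lifting Artin-Schreier covers with maximal wild monodromy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(t)$ be an additive polynomial of degree $q=p^n>1$ over $\overline{\mathbb{F}}_p$. Chrétien proved that the curve $w^p-w=tR(t)$ lifts to a $p$-cyclic cover of the projective line with maximal wild monodromy. We give a short proof of his theorem, based on one polynomial identity in characteristic $p$ and one elementary estimate. The proof also determines the ramification filtration and the conductor for every $p$.
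\end{abstract}

\section{Introduction}

Let $K$ be a finite extension of $\Qpur$, the maximal unramified extension of $\mathbb{Q}_p$, and let $k$ be its residue field. A curve $C/K$ of positive genus with a rational point and potential good reduction acquires a smooth model $\mathcal{C}$ over a smallest extension $M/K$, its \textsl{monodromy extension}. The group $G=\Gal(M/K)$ acts faithfully on $\mathcal{C}_k$. If $C$ is a $p$-cyclic cover of $\Proj_K$, write $\Aut_k(\mathcal{C}_k)^{\#}$ for the group of automorphisms of $\mathcal{C}_k$ fixing the specializations of the ramification points. The \textsl{wild monodromy is maximal} when $G$ contains a $p$-Sylow subgroup of $\Aut_k(\mathcal{C}_k)^{\#}$.

Let $q=p^n$ with $n\geq 1$, and let $A/k$ be the curve $w^p-w=tR(t)$, where $R$ is additive of degree $q$. It carries an extra-special group $\Gamma$ of $pq^2$ automorphisms, and the pairs $(A,\Gamma)$ are the extremal case in the theory of big actions of Lehr and Matignon \cite{LM}. Chrétien \cite{Ch} asked whether $\Gamma$ always occurs as a monodromy group, and showed that it does. Put $\lambda=\zeta_p-1$, with $\zeta_p$ a primitive $p$-th root of unity, and $K=\Qpur(\lambda^{1/(1+q)})$.

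\begin{thm}\label{intro1}
The curve $A$ is the potential good reduction of an explicit $p$-cyclic cover $C$ of $\Proj_K$ with maximal wild monodromy and with $G\simeq\Gamma$.
\end{thm}

\begin{thm}\label{intro2}
For this cover, the ramification groups of $M/K$ in the lower numbering are
\[ G=G_0=G_1\supsetneq \Cen(G)=G_2=\dots=G_{1+q}\supsetneq G_{2+q}=\{1\}. \]
The conductor exponent is $f(\Jac(C)/K)=(p-1)(2q+1)$, and the Swan conductor relative to $\Qpur$ is $\sw(\Jac(C)/\Qpur)=1$.
\end{thm}

Both follow from Theorem \ref{main}, which contains the main theorem of \cite{Ch} (Theorem 3.1 there). Theorem \ref{intro2} is proved in \cite{Ch} for $p=2$; for odd $p$, the last break is only shown to lie in $1+q\mathbb{N}$. The case $R(t)=t^q$ had been treated for all $p$ by Chrétien and Matignon \cite{CM}.

The idea of our proof is to rescale before computing. Give the uniformizer $\pi=\lambda^{1/(1+q)}$ valuation $1$. After the substitution $X=\pi^px$, the equation of $C$ and its monodromy polynomial are built from integral polynomials and from one constant with a pole of order at most $p$. The poles met in the argument then have order at most $q+1=v(\lambda)$, so identities valid modulo $\lambda$ can be used as they stand. The identity we need is
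\[ tR(x)+xR(t)=E(x)t^q-\bigl(P(x,t)^p-P(x,t)\bigr), \]
which describes $\Gamma$ in characteristic $p$. Evaluated at a root $x=\eta$ of the rescaled monodromy polynomial, it gives the smooth model. Evaluated at $x=t=\eta$, it gives the last ramification break.

\medskip
\noindent\textbf{Remarks :}
\begin{enumerate}
\item The first evaluation replaces the inductive approximation by $p$-th powers in Steps II--V of \cite{Ch}. The second replaces Steps E and F, which need $p=2$, a long expansion, a bound on the different and the Hasse-Arf theorem. Steps A and C of \cite{Ch} are reduced to one displayed line each. We make no case distinction on $p$ or on the coefficients of $R$. All references to \cite{Ch} are to its 2012 arXiv version.
\item Monodromy polynomials were introduced in \cite{LM2}. The covers and the polynomial used here are those of \cite{Ch}. From \cite{CM} and \cite{Ch} we also keep the shape of the change of variables in Step II, the group-theoretic argument of Step III and the conductor computation of Step D. The element $\xi$ of Step A is a rescaled and simplified form of the element with which they prove irreducibility and find the first break.
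\item The identity above and the structure of $\Gamma$ go back to van der Geer and van der Vlugt \cite{GV}; see also \cite{LM}, \cite{BH} and \cite[\S2]{Ts}. Tsushima \cite[\S3]{Ts}, extending \cite{IT}, computes the ramification of local extensions \emph{defined} by equations of the form $E(\beta)=\alpha^{-m}$, $\delta^p-\delta=\beta R(\beta)$, when $p\nmid m$ and $v(p)$ is large enough. Our elements $\xi$ and $\nu$ play the roles of $\beta$ and $\delta$; the point here is to find them inside the monodromy extension. No result of the papers cited in these remarks is assumed below.
\end{enumerate}

\section{Background}

\noindent\textbf{Notations.} From now on $\pi=\lambda^{1/(1+q)}$ and $K=\Qpur(\pi)$. This field is henselian and may be replaced by its completion throughout. We normalize the valuation by $v(\pi)=1$, so that
\[ v(p)\geq v(\lambda)=q+1\geq p+1. \]
For a valued extension $\Omega$ of $K$, we write $\Omega^\circ$ for the valuation ring, a bar for reduction to the residue field, and $O(a)$ for any element of valuation at least $v(a)$. Polynomials and rational functions carry the Gauss valuation, so an indeterminate has valuation $0$. A finite extension $N/K$ is totally ramified, and we put $v_N=[N:K]\,v$. Finally, $\wp(W)=W^p-W$.

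\medskip
1. \textit{Congruences modulo $\lambda$.} The monic polynomial
\[ \Phi(W):=\lambda^{-p}\bigl((1+\lambda W)^p-1\bigr) \]
has the roots $(\zeta_p^j-1)/\lambda\equiv j \pmod\lambda$, for $0\leq j<p$. Hence it has integral coefficients, and
\begin{equation}\label{phi}
\Phi\equiv\wp \pmod\lambda,\qquad \theta:=-p/\lambda^{p-1}=-\Phi'(0)\equiv 1\pmod\lambda .
\end{equation}
The following estimate lets us evaluate such congruences at non-integral points.

\begin{lem}\label{est}
Let $F_1,F_2\in\Omega^\circ[x_1,\dots,x_m]$ have total degree at most $d$ and be congruent modulo $\lambda$. Let $a\in\Omega^m$.
\begin{enumerate}
\item[(i)] If $v(a_j)\geq -p/d$ for all $j$, then $F_1(a)=F_2(a)+O(\pi)$.
\item[(ii)] If $v(a_j)\geq -(q+1)/d$ for all $j$, then $F_1(a)=F_2(a)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each term of $(F_1-F_2)(a)$ has valuation at least $v(\lambda)-p\geq1$ in case (i), and at least $v(\lambda)-(q+1)=0$ in case (ii).
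\end{proof}

2. \textit{Good reduction of curves.} Let $C/K$ be a smooth, projective, geometrically connected curve of genus $g\geq 1$ with a rational point. We use the following standard facts; see \cite[Theorem 10.4.44]{Liu} for $g\geq2$ and \cite[\S2]{ST} for $g=1$. If $C$ has potential good reduction, there is a finite Galois extension $M/K$ such that $C$ has good reduction over a finite extension $N$ exactly when $M\subseteq N$. The smooth model $\mathcal{C}$ is unique. The action of $\Gal(K^{\rm alg}/K)$ on the constants of $K^{\rm alg}(C)$ therefore induces, by reduction of functions, an action on $k(\mathcal{C}_k)$. Its kernel is $\Gal(K^{\rm alg}/M)$.

Smooth models will be recognized by the usual genus criterion.

\begin{lem}\label{good}
Let $N/K$ be finite, and suppose that $N(C)=N(t,w)$ with $H(t,w)=0$, where $H\in N^\circ[t,w]$ is monic in $w$. If $\bar H$ is irreducible and defines a curve of geometric genus $g$, then $C$ has good reduction over $N$, with special fiber birationally given by $\bar H=0$.
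\end{lem}

\begin{proof}
Let $\mathcal{C}$ be the normalization in $N(C)$ of the projective $t$-line over $N^\circ$. An extension to $N(C)$ of the Gauss valuation of $N(t)$ has residue degree at least $\deg_wH\geq[N(C):N(t)]$. So it is unique and has ramification index $1$. As $\mathcal{C}$ is normal, $\mathcal{C}_k$ is integral, and it is birational to $\bar H=0$. Its arithmetic genus is $g$ by flatness, hence it is smooth.
\end{proof}

3. \textit{Ramification and conductors.} Let $M/K$ be a finite Galois extension whose group $G$ is a $p$-group, and let $\pi_M$ be a uniformizer of $M$. Put $i_G(\sigma)=v_M(\sigma\pi_M-\pi_M)$ and $G_i=\{\sigma \mid i_G(\sigma)\geq i+1\}$. Then $G=G_1$. For a normal subgroup $Z$ and $\sigma\notin Z$, one has \cite[IV \S1, Proposition 3]{Se}
\begin{equation}\label{quot}
i_{G/Z}(\sigma Z)=\frac1{|Z|}\sum_{\tau\in Z}i_G(\sigma\tau).
\end{equation}
If $\sigma\neq1$ and $\nu\in M^\times$ has valuation $m=v_M(\nu)$ prime to $p$, then
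\begin{equation}\label{break}
i_G(\sigma)=v_M(\sigma\nu-\nu)-v_M(\nu)+1 .
\end{equation}
Indeed, write $\nu=\varepsilon\pi_M^m$ and $\sigma\pi_M/\pi_M=1+\delta$, so that $v_M(\delta)=i_G(\sigma)-1\geq1$. Since $\sigma\varepsilon/\varepsilon=1+O(\pi_M\delta)$, we get $\sigma\nu/\nu=1+m\delta+O(\pi_M\delta)$.

Suppose that $M/K$ is the monodromy extension of a curve $C$ with potential good reduction. For $\ell\neq p$, reduction identifies the rational Tate module $V_\ell$ of $\Jac(C)$ with that of $\Jac(\mathcal{C}_k)$, so $\dim V_\ell^{H}=2g(\mathcal{C}_k/H)$ for any subgroup $H$ of $G$. The Swan conductor and the conductor exponent are (see \cite[\S\S2--3]{ST})
\begin{equation}\label{cond}
\begin{aligned}
\sw(\Jac(C)/K)&=\sum_{i\geq1}\frac{|G_i|}{|G|}\codim V_\ell^{G_i},\\
f(\Jac(C)/K)&=\codim V_\ell^{G}+\sw(\Jac(C)/K).
\end{aligned}
\end{equation}
The extension $K/\Qpur$ is tame of degree $(p-1)(q+1)$. The two fields thus have the same wild inertia group, with upper numberings differing by this factor. Measured in the numbering of $\Qpur$, the Swan conductor is
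\begin{equation}\label{tame}
\sw(\Jac(C)/\Qpur)=\frac{\sw(\Jac(C)/K)}{(p-1)(q+1)} .
\end{equation}
This is the usual Swan conductor when $C$ is defined over $\Qpur$, and it is the meaning of the notation in general.

\medskip
4. \textit{Automorphisms of Artin-Schreier covers.} Fix $u_0,\dots,u_{n-1}\in K^\circ$ and put $u_n=1$. Define polynomials over $K^\circ$ by
\begin{gather*}
R(x)=\sum_{i=0}^nu_ix^{p^i},\qquad Q(x)=xR(x),\\
b_0(x)=R(x)+u_0x,\qquad b_i(x)=b_{i-1}(x)^p+u_ix\quad(1\leq i\leq n),\\
E(x)=b_n(x),\qquad P(x,t)=\sum_{i=0}^{n-1}b_i(x)t^{p^i}.
\end{gather*}
Each $b_i$ is monic of degree $qp^i$ and additive modulo $p$. So $P$ has degree $q^2/p$ in $x$ and total degree $(q^2+q)/p$. Since $\bar E'=1$, the roots of $\bar E$ in $k$ are simple and form a group $V$ of order $q^2$. Modulo $p$ we have $P^p\equiv\sum_{i=1}^n(b_i-u_ix)t^{p^i}$, and subtracting $P$ gives the second congruence in
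\begin{equation}\label{key}
\begin{aligned}
Q(x+t)-Q(x)-Q(t)&\equiv tR(x)+xR(t)\\
&\equiv E(x)t^q-\wp(P(x,t)) \pmod p.
\end{aligned}
\end{equation}

Let $A_u/k$ be the smooth projective curve $\wp(w)=\bar Q(t)$. It has genus $q(p-1)/2$ and one point $\infty$ above $t=\infty$. Let $\Gamma$ be the group of its automorphisms that act on $t$ by a translation $t\mapsto t+a$. Recall that a $p$-group is \textsl{extra-special} if its center, derived subgroup and Frattini subgroup coincide and have order $p$. The next result is known (\cite{GV}, \cite{LM}); we include the standard proof, for which compare \cite[\S2]{Ts}.

\begin{prop}\label{aut}
The group $\Gamma$ is the unique $p$-Sylow subgroup of the stabilizer of $\infty$. It is extra-special of order $pq^2$. Its center is the Galois group of $t:A_u\to\Proj_k$, and $\sigma\mapsto\sigma t-t$ identifies $\Gamma/\Cen(\Gamma)$ with $V$.
\end{prop}

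\begin{proof}
The functions $t^iw^j$ with $i\geq0$, $0\leq j<p$ form a basis of $k[t,w]$ and have distinct pole orders $pi+(q+1)j$ at $\infty$. An automorphism fixing $\infty$ therefore has the form $(t,w)\mapsto(\alpha t+a,\beta w+r(t))$, with $r\in k[t]$ and $\beta^p=\alpha^{q+1}$. So $\Gamma$ is the kernel of the character $\alpha$, it contains every $p$-subgroup of the stabilizer, and $\beta=1$ on $\Gamma$.

By \eqref{key}, the map $(t,w)\mapsto(t+a,w+r(t))$ is an automorphism if and only if $\wp(r(t)+\bar P(a,t))=\bar Q(a)+\bar E(a)t^q$. The image under $\wp$ of a non-constant polynomial has at least two non-constant terms. So the condition means that $a\in V$ and $r(t)=r_0-\bar P(a,t)$, with $r_0\in k$ and $\wp(r_0)=\bar Q(a)$. Thus $\Gamma$ is an extension of $V$ by $\mathbb{F}_p$.

Two elements above $a$ and $a'$ commute if and only if $\bar P(a',a)=\bar P(a,a')$. For $a\neq0$, the polynomial $\bar P(x,a)-\bar P(a,x)$ has degree exactly $q^2/p$, so it does not vanish on all of $V$. Hence $\Cen(\Gamma)=\mathbb{F}_p$. As $\Gamma$ is not abelian and $V$ is elementary abelian, the derived and Frattini subgroups equal $\Cen(\Gamma)$.
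\end{proof}

\section{Main theorem}

\noindent\textbf{Notations.} Let $c\in K^\circ$. Put $\rho_i=u_i\pi^{p(q-p^i)}$ for $0\leq i\leq n$, so that $\rho_n=1$. Put $d_i=p^{n-i+1}+\dots+p^n$ for $1\leq i\leq n$, and $a_n=(-1)^q(-p)^{d_n}$. Following \cite{Ch}, set
\begin{align*}
f_{c,\rho}(X)&=1+\sum_{i=0}^{n-1}\rho_iX^{1+p^i}+cX^q+X^{1+q},\\
s_\rho(X)&=2\rho_0X+\sum_{i=1}^{n-1}\rho_iX^{p^i}+X^q,\\
L_{c,\rho}(X)&=s_\rho(X)^q-a_nf_{c,\rho}(X)^{q-1}(c+X)\\
&\qquad-(-1)^q\sum_{i=1}^{n-1}(\rho_iX)^{q/p^i}(-p)^{d_i}f_{c,\rho}(X)^{q-q/p^i}.
\end{align*}
Let $C_{c,\rho}/K$ be the smooth projective curve $Y^p=f_{c,\rho}(X)$. The reduction $1+\bar cX^q+X^{1+q}$ of $f_{c,\rho}$ has $q+1$ distinct non-zero roots. So the roots of $f_{c,\rho}$ are distinct units, and $C_{c,\rho}$ has genus $q(p-1)/2$. It has a rational point above $X=\infty$.

\begin{thm}\label{main}
The curve $C_{c,\rho}$ has potential good reduction, with special fiber $A_u$. Let $M/K$ be its monodromy extension and $G=\Gal(M/K)$.
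\begin{enumerate}
\item If $v(c)\geq v(\lambda^{p/(1+q)})$, then $M=K$.
\item Suppose that $v(c)<v(\lambda^{p/(1+q)})$, and let $y\in K^{\rm alg}$ be a root of $L_{c,\rho}$. Good reduction is attained over $K(y,f_{c,\rho}(y)^{1/p})$. If $L_{c,\rho}$ is irreducible over $K$, then this field equals $M$, the wild monodromy is maximal, and $G$ is extra-special of order $pq^2$.
\item Suppose that $c=1$. Then $L_{1,\rho}$ is irreducible over $K$, and
\[ G=G_0=G_1\supsetneq \Cen(G)=G_2=\dots=G_{1+q}\supsetneq G_{2+q}=\{1\}. \]
Moreover $f(\Jac(C_{1,\rho})/K)=(p-1)(2q+1)$ and $\sw(\Jac(C_{1,\rho})/\Qpur)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X=\pi^px$ and $\gamma=c/\pi^p$, so that $v(\gamma)\geq-p$. Then
\[ f_{c,\rho}(\pi^px)=1+\lambda^ph(x),\qquad\text{where } h(x):=Q(x)+\gamma x^q. \]

\noindent\textit{1.} Here $\gamma$ is integral. With $Y=1+\lambda w$ the curve becomes $\Phi(w)=h(x)$. This reduces to $\wp(w)=\bar h(x)$, which has genus $q(p-1)/2$ because $\deg\bar h=q+1$. So $M=K$ by Lemma \ref{good}.

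\medskip
\noindent\textit{2.} We proceed in three steps. The first two hold for every $c\in K^\circ$, so they also prove the first sentence of the theorem.

Let $\Lambda(x):=\pi^{-pq^2}L_{c,\rho}(\pi^px)$. Using $(p-1)d_i=pq-pq/p^i$, we have
\begin{gather*}
s_\rho(X)=\pi^{pq}b_0(x),\qquad (-p)^{d_i}=\theta^{d_i}\lambda^{pq-pq/p^i},\\
(\rho_iX)^{q/p^i}=\pi^{-pq}\lambda^{pq/p^i}(u_ix)^{q/p^i}.
\end{gather*}
Since $\pi^{-pq}\lambda^{pq}=\pi^{pq^2}$, it follows that
\begin{equation}\label{Lambda}
\Lambda(x)=b_0(x)^q+\sum_{i=1}^n\theta_i(x)(u_ix)^{q/p^i}+\gamma\,\theta_n(x),
\end{equation}
where $\theta_i(x):=(-1)^{q+1}\theta^{d_i}(1+\lambda^ph(x))^{q-q/p^i}$. Fix a root $y$ of $L_{c,\rho}$ and a $p$-th root $z$ of $f_{c,\rho}(y)$. Then $\eta:=y/\pi^p$ is a root of $\Lambda$.

\step{I}{One has $v(\eta)\geq-p/q^2$, with equality if $v(c)=0$, and
\begin{equation}\label{eta}
v(h(\eta))\geq-(q+1),\qquad z^p=1+O(\lambda),\qquad E(\eta)+\gamma=O(\pi).
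\end{equation}
The map $\eta'\mapsto\overline{\eta'-\eta}$ is a bijection from the roots of $\Lambda$ onto $V$.}
The coefficients of $\lambda^ph$ are divisible by $\lambda$, so $\theta_i\equiv1 \pmod\lambda$ by \eqref{phi}. Hence
\[ \Lambda-\gamma\theta_n\equiv b_0^q+\sum_{i=1}^n(u_ix)^{q/p^i}\equiv E\pmod\lambda. \]
The $i$-th term of the sum in \eqref{Lambda} has degree at most $q^2+q-q^2/p^i\leq q^2$, and $\deg\theta_n=q^2-1$.

Now let $a$ be an element of a valued extension of $K$ with $v(a)\geq-p/q^2$. Then $v(Q(a))\geq-(q+1)$ and $v(\gamma a^q)\geq-p-1$, so $v(h(a))\geq-(q+1)=-v(\lambda)$. Thus $1+\lambda^ph(a)=1+O(\lambda)$, and $\gamma\theta_n(a)=\gamma+O(\pi)$. Lemma \ref{est}(i), with $d=q^2$, gives
\begin{equation}\label{approx}
\Lambda(a)=E(a)+\gamma+O(\pi).
\end{equation}

Take first for $a$ an indeterminate $t$. We find that $\Lambda-\gamma$ is an integral polynomial of degree $q^2$ whose leading coefficient is a unit. So either $\eta$ and $\gamma$ are both integral, or $q^2v(\eta)=v(\gamma)$. This proves the claim on $v(\eta)$. Next, $a=\eta$ gives \eqref{eta}. Finally take $a=\eta+t$. As $E$ is additive modulo $p$, Lemma \ref{est}(i) gives
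\[ \Lambda(\eta+t)=E(\eta)+E(t)+\gamma+O(\pi)=E(t)+O(\pi). \]
So the $q^2$ roots of $\Lambda(\eta+t)$ are integral and reduce to the $q^2$ distinct roots of $\bar E$.

\step{II}{Over $N:=K(y,z)$, the curve $C_{c,\rho}$ has a smooth model with special fiber $A_u$. The group $\Aut_k(A_u)^{\#}$ is the stabilizer of $\infty$.}
Write $P_\eta=P(\eta,t)$. Since $\deg_xP=q^2/p$, we have $v(P_\eta)\geq-1$. In the coordinates $t,w$ given by
\[ X=\pi^p(\eta+t),\qquad Y=z\bigl(1+\lambda(w-P_\eta)\bigr), \]
the equation of the curve is
\begin{equation}\label{model}
z^p\,\Phi(w-P_\eta)=h(\eta+t)-h(\eta).
\end{equation}
Apply Lemma \ref{est}(i) to $z^p\Phi(x_1-x_2)\equiv\wp(x_1)-\wp(x_2)$, with $d=p$. Apply it also to \eqref{key}, viewed as a congruence between polynomials in $x$, with $d=q^2$. In the polynomial ring $N[t,w]$ we obtain
\begin{align*}
z^p\,\Phi(w-P_\eta)&=\wp(w)-\wp(P_\eta)+O(\pi),\\
Q(\eta+t)-Q(\eta)&=Q(t)+E(\eta)t^q-\wp(P_\eta)+O(\pi).
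\end{align*}
Moreover, $\gamma(\eta+t)^q-\gamma\eta^q$ differs from $\gamma t^q$ by a polynomial of valuation at least $v(p)-p-(q-1)p/q^2>0$. The terms $\wp(P_\eta)$ on the two sides of \eqref{model} cancel, and $(E(\eta)+\gamma)t^q=O(\pi)$. So the difference of the two sides lies in $N^\circ[t,w]$ and reduces to $\wp(w)-\bar Q(t)$. After division by the unit $z^p$, Lemma \ref{good} applies.

At a ramification point, $X$ is infinite or a unit, whereas $v(y)>0$. So $t=(X-y)/\pi^p$ is not integral there, and the point specializes to $\infty$.

\step{III}{If $L_{c,\rho}$ is irreducible, then $G=\Gamma$ and $M=N$. Moreover $\Cen(G)=\Gal(M/K(\eta))$, and $v(\sigma\eta-\eta)=0$ for $\sigma\notin\Cen(G)$.}
An element $\sigma\in\Gal(K^{\rm alg}/K)$ fixes $X$, so $\sigma t=t+\eta-\sigma\eta$. Hence $G$ is a subgroup of $\Gamma$, and $\sigma$ has image $\overline{\eta-\sigma\eta}$ in $V$. By irreducibility and Step I, $G$ maps onto $V=\Gamma/\Cen(\Gamma)$. So $G$ contains all commutators of $\Gamma$. These generate $\Cen(\Gamma)$, whence $G=\Gamma$. Since $M\subseteq N$ and $[N:K]\leq pq^2=|G|$, we get $M=N$. Finally, $\sigma$ is central if and only if $\overline{\sigma\eta-\eta}=0$, which by Step I means that $\sigma\eta=\eta$.

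Together with Proposition \ref{aut}, this proves \textit{2.}

\medskip
\noindent\textit{3.} Now $\gamma=\pi^{-p}$ and $v(\eta)=-p/q^2$. We exhibit an element of valuation prime to $p$ in each of the fields $F:=K(\eta)$ and $M$, and read the filtration from them.

\step{A}{The element $\xi:=-b_{n-1}(\eta)-\pi^{-1}$ of $F$ has valuation $-1/q^2$, and $L_{1,\rho}$ is irreducible.}
Both terms of $\xi$ have valuation $-1$. By Lemma \ref{est}(i) with $d=p$, and by \eqref{eta},
\begin{equation}\label{xi}
\xi^p=-b_{n-1}(\eta)^p-\gamma+O(\pi)=\eta-E(\eta)-\gamma+O(\pi)=\eta+O(\pi).
\end{equation}
So $v(\xi)=-1/q^2$, and $[F:K]\geq q^2=\deg L_{1,\rho}$. In particular Step III applies, and $\xi^{-1}$ is a uniformizer of $F$.

\step{B}{Write $z=1+\lambda\omega$. There is an element $\nu\in\omega+F$ such that $v_M(\nu)=-(q+1)$.}
We have $\Phi(\omega)=h(\eta)$, so $v(\omega)\geq-(q+1)/p$ by \eqref{eta}. Setting $t=x$ in the second congruence of \eqref{key} gives
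\[ 2Q(x)\equiv E(x)x^q-\wp(P(x,x))\pmod p. \]
Both sides have degree at most $q^2+q$, and $v(\eta)\geq-1/q$, so Lemma \ref{est}(ii) applies at $x=\eta$. Also $\pi\eta^q=O(1)$, so $\gamma\eta^q=-E(\eta)\eta^q+O(1)$ by \eqref{eta}. Therefore
\begin{equation}\label{omega}
\Phi(\omega)=Q(\eta)-E(\eta)\eta^q+O(1)=-Q(\eta)-\wp(P(\eta,\eta))+O(1).
\end{equation}

Since $k$ is perfect, we can choose $e_i\in K^\circ$ with $e_i^p=u_i+O(\pi)$ and $e_n=1$. Put
\[ \mu:=\sum_{i=0}^ne_i\xi^{1+p^i}\in F,\qquad\text{so that } v(\mu)=-\frac{q+1}{q^2}. \]
Then
\begin{equation}\label{mu}
\mu^p=\sum_{i=0}^ne_i^p(\xi^p)^{1+p^i}+O(1)=Q(\eta)+O(1).
\end{equation}
The first equality is Lemma \ref{est}(ii) with $d=p$, applied to the terms of $\mu$. For the second, replace $\xi^p$ by $\eta$ using \eqref{xi}, and $e_i^p$ by $u_i$ for $i<n$. Each replacement costs $O(\pi\eta^q)=O(1)$.

Now set
\[ \nu:=\omega+P(\eta,\eta)+\mu. \]
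Since $v(P(\eta,\eta))\geq-(q+1)/q$, all three terms have valuation at least $-(q+1)/p$. Lemma \ref{est}(ii) with $d=p$, followed by \eqref{omega} and \eqref{mu}, gives
\[ \wp(\nu)=\Phi(\omega)+\wp(P(\eta,\eta))+\mu^p-\mu+O(1)=-\mu+O(1). \]
As $v(\mu)<0$, this forces $pv(\nu)=v(\mu)$, that is, $v_M(\nu)=-(q+1)$.

\step{C}{One has $i_G(\sigma)=2$ if $\sigma\notin\Cen(G)$, and $i_G(\sigma)=q+2$ if $\sigma\in\Cen(G)$, $\sigma\neq1$.}
Let $\sigma\notin\Cen(G)$. By Lemma \ref{est}(i) with $d=p$, and by \eqref{xi},
\[ (\sigma\xi-\xi)^p=\sigma\eta-\eta+O(\pi), \]
which is a unit by Step III. So $i_{G/\Cen(G)}(\sigma\Cen(G))=v_F(\sigma\xi^{-1}-\xi^{-1})=2$. By \eqref{quot}, this is the mean of $i_G$ over the coset $\sigma\Cen(G)$. Since $i_G\geq2$ everywhere, $i_G(\sigma)=2$.

Let $\sigma\in\Cen(G)$, $\sigma\neq1$. Then $\sigma$ fixes $F$ and multiplies $z$ by a primitive $p$-th root of unity. So $\sigma\nu-\nu=(\sigma z-z)/\lambda$ is a unit, and \eqref{break} gives $i_G(\sigma)=q+2$. The filtration is therefore as stated.

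\step{D}{The conductors.}
For $0\leq i\leq q+1$, the group $G_i$ contains $\Cen(G)$, and $A_u/\Cen(G)\simeq\Proj_k$. So $V_\ell^{G_i}=0$ for these $i$. As $\dim V_\ell=q(p-1)$, formula \eqref{cond} gives
\[ \sw(\Jac(C_{1,\rho})/K)=q(p-1)\Bigl(1+q\cdot\frac1{q^2}\Bigr)=(p-1)(q+1) \]
and $f(\Jac(C_{1,\rho})/K)=(p-1)(2q+1)$. By \eqref{tame}, $\sw(\Jac(C_{1,\rho})/\Qpur)=1$.
\end{proof}

To deduce Theorems \ref{intro1} and \ref{intro2}, rescale $t$ so that the given additive polynomial is monic, lift its coefficients to elements $u_i\in K^\circ$, and take $C=C_{1,\rho}$.

\medskip
\noindent\textbf{Example :} For $c=1$, the different of $M/K$ has valuation
\[ v_M(\mathcal{D}_{M/K})=\sum_{i\geq0}(|G_i|-1)=2(pq^2-1)+q(p-1). \]
For $p=2$, $q=4$ this is $66$, in agreement with the machine computation reported in \cite{Ch} for $Y^2=1+2^{6/5}X^2+2^{4/5}X^3+X^4+X^5$. For $p=3$, $q=9$, the case of degree $243$ left undecided there, the breaks are $1$ and $10$, and $v_M(\mathcal{D}_{M/K})=502$.

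\end{document}
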